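\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{An elementary proof that the Apollonian gasket has full dimension spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis, Leykekhman, Urba\'nski and Wendt showed, with computer assistance, that the infinite conformal iterated function system generating the Apollonian gasket has full Hausdorff dimension spectrum. We give a short proof which can be checked by hand and uses no numerically computed dimension. It rests on one inequality: inside any composition of generators, each generator is outweighed by the generators of higher level.
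\end{abstract}

\maketitle

\section{Introduction}

Three mutually tangent disks enclose a curvilinear triangle. Remove its inscribed open disk, do the same in the three triangles that remain, and continue indefinitely. What is left is the Apollonian gasket. Its Hausdorff dimension $h=1.30568\ldots$ has been studied since the work of Hirst \cite{Hirst}. Boyd \cite{Boyd} proved that $1.300197<h<1.314534$, and Vytnova and Wormell \cite{VW} have certified $128$ decimal places.

The gasket is generated by three M\"obius maps, each with a parabolic fixed point. Mauldin and Urba\'nski \cite{MUapol} replaced them by an infinite, uniformly contracting conformal iterated function system (CIFS) $\cA$, whose limit set $J_\cA$ differs from the gasket by a countable set. The generators of $\cA$ are listed in \eqref{eq:system} below. They are arranged in \emph{levels} $n=1,2,\dots$, with six generators on each level.

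Given a CIFS $\cS=\{\phi_a\}_{a\in I}$, every set of letters $A\subset I$ has its own limit set $J_A$. The \emph{dimension spectrum} of $\cS$ is
$$DS(\cS)=\{\dim_H J_A: A\subset I\},$$
and it is called \emph{full} when it is the whole interval $[0,\dim_H J_I]$. Kesseb\"ohmer and Zhu \cite{KZ} proved that real continued fractions have full spectrum. Chousionis, Leykekhman and Urba\'nski did the same for complex continued fractions \cite{CLU1} and for several restricted digit sets \cite{CLU2}. Further digit sets, some with gaps in their spectra, were treated by Chitanga, Lemmens and Nussbaum \cite{CLN}. The purpose of this note is to give a simple proof of the following theorem of Chousionis, Leykekhman, Urba\'nski and Wendt \cite{CLUW}.

\begin{thm}\label{thm:main}
The Apollonian system satisfies $DS(\cA)=[0,\dim_H J_\cA]$.
\end{thm}

Both proofs start from an idea of Kesseb\"ohmer and Zhu \cite[Theorem 2.2]{KZ}, developed further in \cite{CLU1,CLU2,CLN}. A subsystem of prescribed dimension can be built greedily, provided that exchanging a letter for all the later letters does not lower the dimension. In \cite{CLUW} the exchange is tested with the norms $\|\phi_a'\|_\infty$, at the cost of a factor $K^{2t}$, where $K\approx5.9$ is a distortion constant. For $t$ near $h$ this factor is about $100$, and the test is passed only from level $27$ on. The proof there therefore assembles the spectrum from $18$ intervals, using dimension bounds for subsystems computed by the method of \cite{CLUWnum}.

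We compare derivatives at a point instead. Proposition \ref{prop:key} says that
$$|\phi_{\alpha e\beta}'(0)|^t\le\sum_{a:\ \operatorname{level}(a)>\operatorname{level}(e)}|\phi_{\alpha a\beta}'(0)|^t\qquad(0<t\le 8/5)$$
for all words $\alpha,\beta$ and \emph{every} letter $e$, including those of level $1$. The suffix $\beta$ only selects the point at which all the generators are evaluated. The prefix $\alpha$ enters through a single number, the pole of $\phi_\alpha$, and its effect nearly cancels when we sum over the threefold symmetry of the gasket. Since $h<8/5$ for a simple geometric reason, one greedy construction then reaches every value in $(0,h)$. We quote only two results: that $\cA$ is a CIFS, and Bowen's formula for a CIFS.

Section \ref{sec:prelim} recalls Bowen's formula. Section \ref{sec:bounds} contains the estimates for $\cA$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them.

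\section{Preliminaries}\label{sec:prelim}

Let $\D$ be the closed unit disk and let $\{\phi_a:\D\to\D\}_{a\in I}$ be a CIFS. Thus $I$ is countable, the maps are uniform contractions, they extend to conformal injections of a common connected open neighborhood of $\D$ into itself, and the images of the interior of $\D$ are pairwise disjoint.

For $A\subset I$ let $A^*$ be the set of finite words over $A$, including the empty word. For $\om=\om_1\dots\om_N$ put $\phi_\om=\phi_{\om_1}\circ\dots\circ\phi_{\om_N}$ and $\|\phi_\om'\|_\infty=\max_\D|\phi_\om'|$. The empty word corresponds to the identity. The limit set of $A$ is
$$J_A=\bigcup_{\om\in A^\N}\ \bigcap_{N\ge1}\phi_{\om_1\dots\om_N}(\D).$$
We write $h(A)=\dim_H J_A$ and $h=h(I)$. Clearly $h(A)\le h(B)$ when $A\subset B$. The topological pressure of $A$ is
$$P_A(t)=\lim_{N\to\infty}\frac1N\log\sum_{\om\in A^N}\|\phi_\om'\|_\infty^t .$$

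\begin{thm}[{\cite[Theorem 3.15]{MU}, \cite[Theorem 4.2.13]{MUbook}}]\label{thm:bowen}
For every nonempty $A\subset I$,
$$h(A)=\inf\{t\ge0:P_A(t)<0\}=\sup\{h(F):F\subset A\text{ finite}\}.$$
\end{thm}

We use the first equality in its familiar form for the Poincar\'e series $Z_A(t)=\sum_{\om\in A^*}\|\phi_\om'\|_\infty^t$:
\begin{equation}\label{eq:series}
t>h(A)\ \Longrightarrow\ Z_A(t)<\infty\ \Longrightarrow\ t\ge h(A).
\end{equation}
Indeed, by bounded distortion the sums over $A^N$, $N\ge1$, are either all finite or all infinite, so $P_A(t)<0$ implies $Z_A(t)<\infty$. Conversely, $Z_A(t)<\infty$ implies $P_A(t)\le0$, and then $P_A(s)<0$ for all $s>t$ by uniform contraction.

\section{Effective derivative bounds for the Apollonian system}\label{sec:bounds}

Put $\lambda=\sqrt3$, $\eta=e^{2\pi i/3}$, and
$$f(z)=\frac{(\lambda-1)z+1}{-z+\lambda+1},\qquad R(z)=\eta z .$$
We denote composition by juxtaposition. The Apollonian system $\cA$ has alphabet $I=\{0,1,2\}\times\{\pm1\}\times\N$, where $\N=\{1,2,\dots\}$, and generators
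\begin{equation}\label{eq:system}
\phi_{(j,\sg,n)}=R^j\psi_{\sg,n},\qquad\text{where}\quad\psi_{\sg,n}=f^nR^\sg f .
\end{equation}
The map called $\phi_{k,n}$ in \cite{CLUW} is the one with $j\equiv k \pmod 3$ and $\sg=(-1)^k$. By \cite{MUapol}, $\cA$ is a CIFS. The \emph{level} of the letter $(j,\sg,n)$ is $n$, and $T_n$ denotes the set of all letters of level greater than $n$.

It is convenient to send the parabolic point of $f$ to infinity. Let $c=\lambda/2$ and
$$C(z)=c\,\frac{1+z}{1-z},\qquad C^{-1}(w)=\frac{w-c}{w+c}.$$
Then $C$ maps the open unit disk onto the right half-plane, and it maps $1,\eta,\bar\eta$ to $\infty,i/2,-i/2$. Moreover, for $\sg=\pm1$,
\begin{equation}\label{eq:conj}
CfC^{-1}(w)=w+1,\qquad CR^\sg C^{-1}(w)=\rho_\sg(w):=\frac{\sg i}2+\frac1{w+\sg i/2}.
\end{equation}
The first identity is a direct substitution. The second holds because both sides send $\infty\mapsto\sg i/2\mapsto-\sg i/2\mapsto\infty$.

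Let $\Delta$ be the ideal hyperbolic triangle in the open unit disk with vertices $1,\eta,\bar\eta$, sides included. It contains $0$, and
$$C(\Delta)=\{w:\ \re w>0,\ |\im w|\le\tfrac12,\ |w|\ge\tfrac12\}.$$
We have $R(\Delta)=\Delta$ by symmetry and $f(\Delta)\subset\Delta$ by \eqref{eq:conj}. If $z\in\Delta$ and $w=C(z)+1$, then $\rho_\sg(w)\in C(\Delta)$, and $\re\rho_\sg(w)\le1$ because $\re w\ge1$. Hence
\begin{equation}\label{eq:square}
C(\psi_{\sg,n}(z))=n+\rho_\sg(w)\in\{x+iy:\ n\le x\le n+1,\ |y|\le\tfrac12\}.
\end{equation}

We begin with a crude bound for $h$. Covering estimates for the gasket are classical, and a sharper bound is already in \cite{Hirst}.

\begin{prop}\label{prop:crude}
We have $h\le\log3/\log2<8/5$.
\end{prop}

\begin{proof}
Let $\delta=\log3/\log2$. Then $\delta<8/5$ because $3^5<2^8$. For a M\"obius map $g$ with $g(\D)\subset\D$, let $\mu(g)$ be the $\delta$-th power of the radius of $g(\D)$.

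By \eqref{eq:conj}, the three disks $R^jf(\D)$ correspond under $C$ to $\{\re w\ge1\}$ and $\{|w-\frac{1\pm i}2|\le\frac12\}$. So the three disks $gR^jf(\D)$ lie in $g(\D)$ and have disjoint interiors. Rescale $g(\D)$ to have radius $1$, and let $r$ be the second largest of the three radii. The largest is at most $1-r$, and so $r\le1/2$. The convex function $(1-r)^\delta+2r^\delta$ equals $1$ at $r=0$ and at $r=1/2$. Therefore
$$\sum_{j=0}^2\mu(gR^jf)\le\mu(g).$$
With $gR^jf^n$ in place of $g$, this reads $\sum_\sg\mu(g\phi_{(j,\sg,n)})\le\mu(gR^jf^n)-\mu(gR^jf^{n+1})$. Summing over $n$ and $j$ gives
$$\sum_{a\in I}\mu(g\phi_a)\le\sum_{j=0}^2\mu(gR^jf)\le\mu(g).$$
By induction, $\sum_{\om\in I^N}\mu(\phi_\om)\le1$ for all $N$. The disks $\phi_\om(\D)$, $\om\in I^N$, cover $J_\cA$, and their radii tend to $0$ uniformly as $N\to\infty$. Thus $h\le\delta$.
\end{proof}

Next we locate the poles of the maps $\phi_\om$. The argument is the analogue of the mirror formula for continued fractions.

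\begin{prop}\label{prop:pole}
For every $\om\in I^*$ there is a number $q_\om$ with $|q_\om|\le3/7$ such that
$$\phi_\om'(z)=\frac{\phi_\om'(0)}{(1-q_\om z)^2}.$$
In particular, $\|\phi_\om'\|_\infty\le(7/4)^2|\phi_\om'(0)|$.
\end{prop}

\begin{proof}
Suppose that $g'(z)=g'(0)(1-qz)^{-2}$ with $q\in\Delta$. Then $(gR)'$ has the same form with $R(q)$ in place of $q$. Also
$$(gf)'(z)=\frac{3g'(0)}{\big((\lambda+1-q)-((\lambda-1)q+1)z\big)^2}$$
has the same form with $f(q)$ in place of $q$. The identity map has $q=0$. By induction the stated formula holds with $q_\om\in\Delta$, and for $a=(j,\sg,n)$,
$$q_{\om a}=fR^\sg f^nR^j(q_\om)\in\psi_{\sg,1}(\Delta).$$
By \eqref{eq:square}, $C(q_{\om a})=x+iy$ with $1\le x\le2$ and $|y|\le\frac12$. Hence $s:=x^2+y^2+c^2\le x^2+1\le\frac52x$, and
\[
|q_{\om a}|^2=\frac{s-\lambda x}{s+\lambda x}\le\frac{5-2\sqrt3}{5+2\sqrt3}<\frac9{49}.\qedhere
\]
\end{proof}

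We can now prove the main inequality.

\begin{prop}\label{prop:key}
Let $e$ be a letter of level $n$, let $\alpha,\beta\in I^*$, and let $0<t\le8/5$. Then
$$|\phi_{\alpha e\beta}'(0)|^t\le\sum_{a\in T_n}|\phi_{\alpha a\beta}'(0)|^t .$$
\end{prop}

\begin{proof}
The quantity $(\sum_a x_a^t)^{1/t}$ is nonincreasing in $t$ for $x_a\ge0$, so we may assume that $t=8/5$. Put $q=q_\alpha$ and $z=\phi_\beta(0)\in\Delta$. By the chain rule and Proposition \ref{prop:pole}, $|\phi_{\alpha a\beta}'(0)|=|\phi_\alpha'(0)|\,|\phi_\beta'(0)|\,W(a)$, where
$$W(j,\tau,m)=\frac{|\psi_{\tau,m}'(z)|}{|1-q\eta^j\psi_{\tau,m}(z)|^2}.$$
We must show that $W(e)^t\le\sum_{a\in T_n}W(a)^t$.

Let $w=C(z)+1$. Differentiating $\psi_{\tau,m}(z)=C^{-1}(m+\rho_\tau(w))$ gives
\begin{equation}\label{eq:der}
|\psi_{\tau,m}'(z)|=\frac{\lambda|C'(z)|}{|w+\tau i/2|^2\,|m+c+\rho_\tau(w)|^2}
=\frac{\lambda|C'(z)|}{|m+c+\tau i/2|^2\,|w+\rho_\tau(m+c)|^2}.
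\end{equation}
The two expressions agree because both denominators equal $|(w+\tau i/2)(m+c+\tau i/2)+1|^2$. Write $e=(j_0,\sg,n)$ and set
$$b=\frac{\lambda|C'(z)|}{|w+\sg i/2|^2},\qquad \xi=n+\rho_\sg(w),\qquad L=|\xi+c|+1 .$$
By \eqref{eq:square}, $\re\xi\ge1$ and $|\im\xi|\le\frac12$. In particular $L\ge2+c>2.86$.

\smallskip
\textbf{Step 1: the letter $e$.} The right branch of the hyperbola $2x^2-4y^2=1$ is the locus $|\zeta+c|-|\zeta-c|=\sqrt2$, where $\zeta=x+iy$. The point $\xi$ lies on this branch or to its right, so $|\xi-c|\le|\xi+c|-\sqrt2$. Therefore
$$|\xi+c|-\tfrac37|\xi-c|\ge\tfrac47|\xi+c|+\tfrac{3\sqrt2}7\ge\tfrac47L .$$
Since $\psi_{\sg,n}(z)=(\xi-c)/(\xi+c)$ and $|q|\le3/7$, we obtain
$$W(e)=\frac b{|\xi+c-q\eta^{j_0}(\xi-c)|^2}\le\Big(\frac74\Big)^2\frac b{L^2}.$$
By Bernoulli's inequality, $(7/4)^{16/5}\le(7/4)^3(1+\frac3{20})<6.2$. Thus
\begin{equation}\label{eq:upper}
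W(e)^t<6.2\,(b/L^2)^t .
\end{equation}

\smallskip
\textbf{Step 2: the three rotations.} Let $s=q\psi_{\tau,m}(z)$, so that $|s|\le3/7$. Since $\prod_j(1-\eta^js)=1-s^3$, the inequality of arithmetic and geometric means and Bernoulli's inequality give
$$\sum_{j=0}^2|1-\eta^js|^{-16/5}\ge3\,|1-s^3|^{-16/15}\ge3\Big(1-\frac{16}{15}\cdot\frac{27}{343}\Big)>2.7 .$$
Hence $\sum_jW(j,\tau,m)^t\ge2.7\,|\psi_{\tau,m}'(z)|^t$ for all $\tau$ and $m$.

\smallskip
\textbf{Step 3: the two signs.} The points $\rho_{\pm1}(m+c)$ are complex conjugates and lie in $C(\Delta)$. So the two numbers $w+\rho_{\pm1}(m+c)$ have the same real part, which is at least $1$, and their imaginary parts lie in $[-1,1]$. Their squared moduli thus differ by a factor of at most $2$. The second expression in \eqref{eq:der} now shows that $|\psi_{-\sg,m}'(z)|\ge\frac12|\psi_{\sg,m}'(z)|$. As $2^{8/5}\le2(1+\frac35)<\frac{10}3$, we get
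$$\sum_{\tau=\pm1}|\psi_{\tau,m}'(z)|^t\ge1.3\,|\psi_{\sg,m}'(z)|^t .$$

\smallskip
\textbf{Step 4: the higher levels.} For $k\ge0$, the first expression in \eqref{eq:der} gives
$$|\psi_{\sg,n+1+k}'(z)|=\frac{b}{|\xi+c+1+k|^2}\ge \frac{b}{(L+k)^2}.$$
The trapezoidal rule overestimates the integral of a convex function, so
$$\sum_{k\ge0}(L+k)^{-16/5}\ge\frac12L^{-16/5}+\int_L^\infty x^{-16/5}\,dx=\Big(\frac12+\frac{5L}{11}\Big)L^{-16/5}\ge1.8\,L^{-16/5}.$$
Hence $\sum_{m>n}|\psi_{\sg,m}'(z)|^t\ge1.8\,(b/L^2)^t$.

\smallskip
Steps 2--4 together yield
$$\sum_{a\in T_n}W(a)^t\ge2.7\cdot1.3\cdot1.8\,(b/L^2)^t>6.3\,(b/L^2)^t,$$
which exceeds $W(e)^t$ by \eqref{eq:upper}.
\end{proof}

\begin{remark}
A reader willing to quote Boyd's bound, or just $h<3/2$, can omit both Proposition \ref{prop:crude} and Step 3, and use $3/2$ in place of $8/5$ throughout. Steps 1, 2 and 4 then reduce the main inequality to $3(1+\frac{27}{343})^{-1}\cdot\frac{L+1}2\ge(\frac74)^3$. This says that $L+1\ge\frac{185}{48}$, which holds because $L+1\ge3+\frac{\sqrt3}2$.
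\end{remark}

\section{The dimension spectrum of the Apollonian system}\label{sec:proof}

Proposition \ref{prop:key} allows us to exchange any letter for the letters of higher level.

\begin{cor}\label{cor:exchange}
Let $e$ be a letter of level $n$ and let $F\subset I\setminus(T_n\cup\{e\})$. Then
$$h(F\cup\{e\})\le h(F\cup T_n).$$
\end{cor}

\begin{proof}
By Proposition \ref{prop:crude}, $h(F\cup T_n)<8/5$. Take any $t$ with $h(F\cup T_n)<t\le8/5$. For $\om\in(F\cup\{e\})^*$, let $S(\om)\subset(F\cup T_n)^*$ be the set of words obtained by replacing the occurrences of $e$ in $\om$, independently, by letters of $T_n$. Applying Proposition \ref{prop:key} to one occurrence at a time gives
$$|\phi_\om'(0)|^t\le\sum_{\upsilon\in S(\om)}|\phi_\upsilon'(0)|^t .$$
The sets $S(\om)$ are pairwise disjoint, because $F\cap T_n=\emptyset$. Summing over $\om$ and using Proposition \ref{prop:pole} and \eqref{eq:series}, we find
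$$Z_{F\cup\{e\}}(t)\le(7/4)^{2t}Z_{F\cup T_n}(t)<\infty .$$
Thus $h(F\cup\{e\})\le t$. Now let $t$ decrease to $h(F\cup T_n)$.
\end{proof}

It remains to run the greedy construction of \cite{KZ}, which we give in full.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly $DS(\cA)\subset[0,h]$. A single letter gives the value $0$, and $I$ gives the value $h$. Fix $0<t<h$, and list the letters as $e_1,e_2,\dots$ in order of nondecreasing level. Put $A_0=\emptyset$ and
$$A_k=\begin{cases}A_{k-1}\cup\{e_k\}&\text{if }h(A_{k-1}\cup\{e_k\})\le t,\\ A_{k-1}&\text{otherwise.}\end{cases}$$
In the second case we say that $e_k$ is \emph{rejected}. Let $A=\bigcup_kA_k$. Every finite subset of $A$ lies in some $A_k$, so $h(A)\le t$ by Theorem \ref{thm:bowen}. We show that $h(A)=t$.

First, infinitely many letters are rejected. At least one is, since $h(A)\le t<h$. If $e_k$ were the last, and $n$ its level, then $A$ would contain $A_{k-1}\cup T_n$. Corollary \ref{cor:exchange} would then give the contradiction
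$$h(A)\ge h(A_{k-1}\cup T_n)\ge h(A_{k-1}\cup\{e_k\})>t .$$

Now suppose that $h(A)<t$, so that $Z:=Z_A(t)$ is finite. Since $Z_I(8/5)<\infty$, we have $\|\phi_{e_k}'\|_\infty\to0$. Hence some rejected letter $e=e_k$ satisfies $Z\|\phi_e'\|_\infty^t<1$. Cutting each word over $A\cup\{e\}$ at its occurrences of $e$ and applying the chain rule, we get
$$Z_{A\cup\{e\}}(t)\le\sum_{r\ge0}Z^{r+1}\|\phi_e'\|_\infty^{rt}<\infty .$$
By \eqref{eq:series}, $h(A_{k-1}\cup\{e\})\le h(A\cup\{e\})\le t$, although $e$ was rejected. This contradiction shows that $h(A)=t$.
\end{proof}

\end{document}
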